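\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ia}{\mathcal{I}^{\mathfrak a}}
\newcommand{\Ja}{J^{\mathfrak a}}
\newcommand{\ta}{\tau^{\mathfrak a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
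\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Lie}{\mathfrak{Lie}}
\newcommand{\Zt}{\widetilde{Z}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}

\title[The Malcev Lie algebra of the alternative Torelli group]{The Malcev Lie algebra of the alternative Torelli group and the LMO functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The alternative Johnson filtration of the mapping class group depends on a handlebody bounded by the surface. It was defined by Habiro and Massuyeau and studied by Vera. Its first term is the alternative Torelli group. We determine the rational images of all the alternative Johnson homomorphisms in genus at least $3$: together they form the Lie algebra generated by the tree diagrams of alternative degree one. In genus at least $6$ we compute the Malcev Lie algebra of the alternative Torelli group and prove that it is quadratically presented, so that this group is $1$-formal. In a stable range, its lower central series is described up to finite index by the alternative Johnson filtration and the Casson invariant. It follows, in every genus, that each truncation of the LMO functor on this group is determined by its tree reduction and the Casson invariant. We also answer two questions of Vera.
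\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with one boundary component, and let $\M$ be its mapping class group. Set $\pi=\pi_1(\Sigma,*)$ with $*\in\partial\Sigma$, and $H=H_1(\Sigma;\Q)$. The action of $\M$ on the nilpotent quotients of $\pi$ defines the \emph{Johnson filtration} $J_1\supseteq J_2\supseteq\cdots$ and the \emph{Johnson homomorphisms} $\tau_k$. The first two terms are the Torelli group $\I=J_1$ and the Johnson kernel $\K=J_2$.

Three problems have shaped the study of this filtration: to find the images of the $\tau_k$, to present the Malcev Lie algebra of $\I$, and to compare the filtration with the lower central series of $\I$. Over $\Q$, Hain \cite{Hain} proved that the images are generated in degree one and gave a presentation. The third problem was recently solved in a stable range by Naef and Willwacher \cite{NW}, following \cite{FNW,KRW}. This paper treats the same three problems for a filtration which takes a handlebody into account.

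\para{The alternative Johnson filtration}
Embed $\Sigma$ in the boundary of a handlebody $V$ of genus $g$. Put $B=H_1(V;\Q)$ and $A=\ker(H\to B)$. Habiro and Massuyeau \cite{HM18} filter $\pi$ so that the loops which are null-homologous in $V$ count twice. This gives the \emph{alternative Johnson filtration}
\[
\Ia=\Ja_1\supseteq \Ja_2\supseteq\cdots,
\]
whose first term is the \emph{alternative Torelli group}. Neither of $\I$ and $\Ia$ contains the other when $g\geq3$. Vera \cite{Vera} showed that the associated homomorphisms $\ta_m$ take values in the spaces $D_m(B;A)$ of symplectic derivations of degree $m$ of the free Lie algebra on $B$ in degree $1$ and $A$ in degree $2$. He also showed that they appear in the tree reduction of the LMO functor of \cite{CHM}. The space $D_m(B;A)$ is spanned by the trees with $i$ legs colored by $A$ and $j$ legs colored by $B$, where $2i+j-3=m$. For instance,
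\[
D_1(B;A)=S^2A\ \oplus\ (A\otimes\Lambda^2B)\ \oplus\ D_2(B),
\]
where $D_2(B)$ is spanned by the trees with four legs colored by $B$.

\para{Theorem A} \emph{Let $g\geq3$. The graded Lie algebra $\bigoplus_{m\geq1}\ta_m(\Ja_m)\otimes\Q$ is the Lie subalgebra of $\bigoplus_{m\geq1}D_m(B;A)$ generated by $D_1(B;A)$.}

\medskip

More precisely, the cokernels of the $\ta_m$ are obtained from those of the $\tau_k$ by a change of grading; see Theorem \ref{thm:image}.

\para{The Malcev Lie algebra}
Our main result is the counterpart for $\Ia$ of Hain's presentation of the Torelli Lie algebra.

\para{Theorem B} \emph{Let $g\geq6$.
\begin{enumerate}
\item[\emph{(i)}] The map $\ta_1$ induces an isomorphism $H_1(\Ia;\Q)\cong D_1(B;A)$.
\item[\emph{(ii)}] The Malcev Lie algebra of $\Ia$ is the degree completion of a quadratically presented Lie algebra $\fp$. Thus $\Ia$ is $1$-formal.
\item[\emph{(iii)}] If $g\geq9$, then
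\[
\fp\ \cong\ \Lie\big(D_1(B;A)\big)\Big/\Big\langle\ker\big(\Lambda^2D_1(B;A)\xrightarrow{\,[\ ,\ ]\,}D_2(B;A)\big)\Big\rangle .
\]
\end{enumerate}}

For the Torelli group, the analogue of (iii) is false: the Casson invariant removes one of the quadratic relations satisfied by the trees. For $\Ia$, the bracket of trees alone gives the presentation. The Casson invariant appears one degree later. It corresponds to the only cubic relation between trees that, in large genus, does not follow from the quadratic ones.

\para{Relation with the LMO functor}
Regard $V$ as one side of the standard Heegaard splitting of $S^3$. Twisting this splitting by $f\in\Ia$ gives an integral homology sphere, whose Casson invariant we denote by $\lambda(f)$. For a group $G$, let $\Gamma_mG$ be its lower central series, and let $\Gamma^{\Q}_mG$ consist of the elements having a positive power in $\Gamma_mG$.

\para{Theorem C} \emph{Let $m\geq2$ and $g\geq3m+3$. Then
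\[
\Gamma^{\Q}_m\Ia=\begin{cases}\Ja_m&\text{if } m\leq3,\\ \{f\in\Ja_m\mid\lambda(f)=0\}&\text{if } m\geq4,\end{cases}
\]
and $\Gamma_m\Ia$ has finite index in this group.}

\medskip

The alternative degree of trees extends to all Jacobi diagrams in the target of the LMO functor $\Zt$; see subsection \ref{sub:LMO}. We write $\Zt(f)$ for the value of $\Zt$ on the mapping cylinder of $f$. Theorem C has the following consequence, with no restriction on the genus.

\para{Theorem D} \emph{Let $m\geq4$ and $f,f'\in\Ia$. The following are equivalent.
\begin{enumerate}
\item[\emph{(i)}] $\Zt(f)$ and $\Zt(f')$ agree in alternative degrees less than $m$.
\item[\emph{(ii)}] Their tree reductions agree in these degrees, and $\lambda(f)=\lambda(f')$.
\item[\emph{(iii)}] $f^{-1}f'\in\Ja_m$ and $\lambda(f)=\lambda(f')$.
\end{enumerate}}

Finally, let $J^L_m$ denote the Johnson--Levine filtration \cite{Lev01,Lev06}. Vera proved that
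\begin{equation}\label{eq:incl}
\Ja_{2m}\subseteq J_m,\qquad J_{m+1}\subseteq\Ja_{m},\qquad \Ja_m\subseteq J^L_{m+1}\qquad(m\geq1).
\end{equation}
In \cite[subsection 4.3]{Vera} he expects these subscripts to be optimal, and he leaves open the finite generation of $\Ia$ in genus two.

\para{Theorem E} \emph{If $g\geq3$, then $\Ja_{2m-1}\not\subseteq J_m$, $J_m\not\subseteq\Ja_m$ and $\Ja_m\not\subseteq J^L_{m+2}$ for every $m\geq1$. If $g=2$, then $H_1(\Ia;\Q)$ is infinite dimensional, so $\Ia$ is not finitely generated.}

\para{Earlier work and scope}
The proofs identify $\fp$ with the positive part of a semidirect product $S^2A\ltimes\ft$, where $\ft$ is the Torelli Lie algebra. They rest on the theorems of Hain, of Dimca, Hain and Papadima \cite{DHP} (in the bordered form of Faes and Massuyeau \cite{FM}), and of Naef and Willwacher. These are stated in subsection \ref{sub:known}. The idea of letting a handlebody define a second filtration on $\ft$ is due to Hain \cite{Hain08}. Lagrangian subgroups were related to finite-type invariants by Garoufalidis and Levine \cite{GL}, and Sakasai \cite{Sak} computed the abelianization of the Lagrangian Torelli group. Habiro and Vera \cite{HV} refined the alternative filtration to a double filtration.

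Our results are rational. We do not determine the integral images or the torsion of the graded quotients. We also do not prove Theorem C outside the stable range, where the question depends on the kernel of the classical Johnson homomorphism on $\ft$.

\medskip

Section \ref{sec:prelim} collects the definitions and the results that we quote. In Section \ref{sec:model} we build a graded model of the Lagrangian Torelli group and of its action on $\pi$. Theorem A is proved in Section \ref{sec:image}, Theorem B in Section \ref{sec:malcev}, Theorems C and D in Section \ref{sec:lcs}, and Theorem E in Section \ref{sec:questions}.

\para{Notations and conventions}
Vector spaces and Lie algebras are over $\Q$. We write $\omega$ for the intersection form. We fix a symplectic basis $\{a_i,b_i\}$ of $H_1(\Sigma;\Z)$ given by meridians and parallels of $V$, and we identify $B$ with the span of the $b_i$. The irreducible representation of $\Sp(H)$ attached to a partition $\mu$ is denoted by $[\mu]$.

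\section{Johnson-type Lie algebras}\label{sec:prelim}

\subsection{Length, weight and alternative degree}
Let $L=\Lie(H)$ be the free Lie algebra on $H$, graded by bracket \emph{length}. Let $\fd$ be the Lie algebra of derivations of $L$ which vanish on $\Omega=\sum_i[a_i,b_i]$. We have $\fd=\bigoplus_{k\geq0}\fd(k)$, where $\fd(k)$ raises the length by $k$. The space $\fd(k)$ is identified, as usual, with the space of trees with $k+2$ legs colored by $H$. In particular $\fd(0)=\mathfrak{sp}(H)=S^2H$ and $\fd(1)=\Lambda^3H$.

Let $\chi(t)\in\Sp(H)$ act by $t$ on $A$ and by $t^{-1}$ on $B$. A vector in a representation has \emph{weight} $w$ if $\chi(t)$ multiplies it by $t^w$.

\begin{definition}
An element of length $k$ and weight $w$ has \emph{alternative degree}, or simply \emph{degree},
\[
(3k+w)/2 .
\]
Lengths are written in parentheses and degrees as subscripts.
\end{definition}

In $L$, the space $B$ has degree $1$ and $A$ has degree $2$. Hence $\fd_m=D_m(B;A)$ for $m\geq1$. A tree with $i$ legs colored by $A$ and $j$ legs colored by $B$ has degree $2i+j-3$, as in \cite{Vera}. A derivation of $L$ of length $k$ has weight at least $-k-2$. Therefore
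\begin{equation}\label{eq:bound}
\text{a derivation of length at least $k$ has degree at least $k-1$.}
\end{equation}
We set $\fn=S^2A\subset\fd(0)$. This is an abelian subalgebra of weight $2$ and degree $1$.

\subsection{The alternative Johnson homomorphisms}
Let $\mathcal L\subseteq\M$ be the stabilizer of $A$. The \emph{Lagrangian Torelli group} $\I^L\subseteq\mathcal L$ is the subgroup acting trivially on $A$. The quotient $\I^L/\I$ is a lattice in $\exp(\fn)\subset\Sp(H)$. Put
\[
K_1=\pi,\qquad K_2=\ker(\pi\to B),\qquad K_m=[K_{m-1},K_1]\,[K_{m-2},K_2]\quad(m\geq3).
\]
Then $\Ja_m$ consists of the $f\in\mathcal L$ such that $f(x)x^{-1}\in K_{m+i}$ for all $x\in K_i$ and $i=1,2$. We use the following facts from \cite{HM18,Vera}.

The graded Lie ring $\bigoplus_mK_m/K_{m+1}$ is free on the classes $b_i$ of the parallels, in degree $1$, and the classes $a_i$ of the meridians, in degree $2$. In particular it is torsion-free, and its rationalization is $L$. For $f\in\Ja_m$, the maps $x\mapsto f(x)x^{-1}$ induce a derivation $\ta_m(f)\in\fd_m$, and $\ker\ta_m=\Ja_{m+1}$. Moreover
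\[
\K\ \subseteq\ \Ia=J^L_2=\ker\big(\tau_1^L:\I^L\to\Lambda^3B\big).
\]
For $g\geq4$ the group $\K$ is finitely generated \cite{CEP}, and hence so is $\Ia$.

\subsection{Results on the Torelli group}\label{sub:known}
Let $\ft=\bigoplus_{k\geq1}\ft(k)$, with $\ft(k)=(\Gamma_k\I/\Gamma_{k+1}\I)\otimes\Q$, be the Torelli Lie algebra. Let $\widehat\ft$ be the Malcev Lie algebra of $\I$. For $g\geq3$ we have $\ft(1)=\Lambda^3H$ by Johnson's theorem \cite{Joh85}. So $\ft$ is a representation of $\Sp(H)$, and the Johnson homomorphisms define an equivariant morphism of graded Lie algebras $\tau:\ft\to\fd$.

Let $\mathcal G$ be the completion of $\M$ relative to $\Sp(H)$. It is a proalgebraic extension of $\Sp(H)$ by a prounipotent group $\mathcal U$, and it receives a Zariski dense homomorphism from $\M$. Every finite dimensional representation of $\M$ which is an iterated extension of algebraic representations of $\Sp(H)$ extends to $\mathcal G$.

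\begin{theorem}[Hain \cite{Hain}; see also {\cite[Theorem 1.1]{HM09}}]\label{thm:Hain}
Let $g\geq3$.
\begin{enumerate}
\item[\emph{(i)}] For every $k\geq1$ we have $\tau(\ft(k))=\tau_k(J_k)\otimes\Q$.
\item[\emph{(ii)}] The Lie algebra $\widehat\ft$ is isomorphic to $\prod_k\ft(k)$. If $g\geq6$, then $\ft$ is quadratically presented.
\item[\emph{(iii)}] The map $\widehat\ft\to\operatorname{Lie}\mathcal U$ is surjective. Its kernel is a central line $\Q z$, and the leading term of $z$ has length $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Morita \cite{Mor}, Hain \cite{Hain}; see {\cite[Theorem 1.5 and Section 5]{HM09}}]\label{thm:two}
Let $g\geq3$. The map $\tau:\ft(2)\to\fd(2)=[2^2]\oplus[1^2]\oplus[0]$ is surjective, and its kernel is a trivial representation $\Q\theta$. The Casson invariant induces a linear form on $\ft(2)$ which is non-zero on $\theta$. In $\ft$ we have
\begin{equation}\label{eq:commute}
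[x_1\wedge x_2\wedge x_3,\ y_1\wedge y_2\wedge y_3]=0\qquad\text{if }\omega(x_i,y_j)=0\text{ for all }i,j.
\end{equation}
\end{theorem}

\begin{theorem}[{\cite{DHP}, \cite[Theorem 3.2]{FM}}]\label{thm:DHP}
If $g\geq6$, then $H_1(\K;\Q)$ is finite dimensional and $\I$ acts unipotently on it.
\end{theorem}

Indeed, by \cite{FM} this space is detected by the core of the Casson invariant and by $\K/J_4$, and both kill $[\I,[\I,\K]]$.

\begin{theorem}[{\cite[Theorem 1]{NW}}]\label{thm:NW}
If $k\geq3$ and $g\geq3k$, then $\tau$ is injective on $\ft(k)$.
\end{theorem}

\subsection{Malcev Lie algebras}\label{sub:malcev}
We use the following standard facts; see \cite[Appendix A]{Qui}. The Malcev Lie algebra is an exact functor on finitely generated nilpotent groups. If $G$ is such a group, every element of its Malcev Lie algebra has a positive integer multiple of the form $\log f$ with $f\in G$. For any finitely generated group $G$, the Malcev Lie algebra is the inverse limit of those of the groups $G/\Gamma^{\Q}_mG$. An element $f$ lies in $\Gamma^{\Q}_mG$ if and only if $\log f$ lies in the $m$-th term of the lower central series of this Lie algebra. Equivalently, $f-1$ lies in the $m$-th power of the augmentation ideal of $\Q[G]$.

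\section{A graded model of the Lagrangian Torelli group}\label{sec:model}

In this section $g\geq3$. Since $\fn\subset\mathfrak{sp}(H)$ acts on $\ft$, we can form the Lie algebra
\[
\fe=\fn\ltimes\ft .
\]
It is graded by length and by weight, with $\fn$ in length $0$. We extend $\tau$ to a morphism $\tau:\fe\to\fd$ by the identity of $\fn$. Our aim is to show that $\fe$ models $\I^L$ and that its degree describes the alternative Johnson filtration.

\subsection{Splitting the Lagrangian Torelli group}
Let $\widehat\fl$ be the Malcev Lie algebra of $\pi$. The actions of $\M$ on $\widehat\ft$ and on $\widehat\fl$ extend to $\mathcal G$. Choose a Levi section $s:\Sp(H)\to\mathcal G$, and let $\Sp(H)$ act on both Lie algebras through $s$.

\begin{lemma}\label{lem:equiv}
There are $\Sp(H)$-equivariant isomorphisms $\widehat\fl\cong\prod_kL(k)$ and $\widehat\ft\cong\prod_k\ft(k)$ which induce the identity on the associated graded Lie algebras.
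\end{lemma}

\begin{proof}
By complete reducibility, the projection $\widehat\fl\to H$ has an equivariant section. As $\pi$ is free, this section extends to the first isomorphism.

For the second, take the isomorphism of Theorem \ref{thm:Hain}(ii) and compose it with the inverse of its associated graded map. Then $\prod_k\ft(k)$ carries two actions of $\Sp(H)$, the graded one and the one given by $s$. They agree modulo the prounipotent group of automorphisms which are trivial on the associated graded. By the conjugacy of Levi sections, an element of this group conjugates one action to the other.
\end{proof}

We make these identifications from now on, and we write $\widehat\ft(\geq k)=\prod_{j\geq k}\ft(j)$.

The group $\I^L/\I$ is free abelian and acts unipotently on every $\ft(j)$. So $\I^L/\Gamma^{\Q}_k\I$ is a finitely generated torsion-free nilpotent group. Let $\widehat\fe$ be the inverse limit over $k$ of the Malcev Lie algebras of these groups. It comes with a map $\log:\I^L\to\widehat\fe$ and an exact sequence
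\[
0\longrightarrow\widehat\ft\longrightarrow\widehat\fe\longrightarrow\fn\longrightarrow0 .
\]
Every homomorphism from $\I^L$ to a unipotent group kills some $\Gamma^{\Q}_k\I$. Hence $\widehat\fe$ is the Malcev Lie algebra of $\I^L$.

\begin{proposition}\label{prop:split}
The sequence above has a Lie algebra section whose composition with the natural map $\widehat\fe\to\operatorname{Lie}\mathcal G$ is the differential of $s$. Consequently $\widehat\fe=\fn\ltimes\prod_k\ft(k)$ is the length completion of $\fe$.
\end{proposition}

\begin{proof}
The image of $\I^L$ in $\mathcal G$ lies in the preimage of $\exp(\fn)$, which is prounipotent. This gives a map $\widehat\fe\to\operatorname{Lie}\mathcal G$. By Theorem \ref{thm:Hain}(iii), its image is $s(\fn)\oplus\operatorname{Lie}\mathcal U$ and its kernel is $\Q z$. The group $\M$ is perfect, so it acts trivially on the line $\Q z$. In particular $z$ is central in $\widehat\fe$. The preimage of $s(\fn)$ is therefore a central extension of the abelian Lie algebra $\fn$, described by a form $c:\Lambda^2\fn\to\Q$. It suffices to prove that $c=0$.

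Let $h\in\mathcal L$ have image $\bar h$ in $\Sp(H)$, and write its image in $\mathcal G$ as $u\,s(\bar h)$ with $u\in\mathcal U$. Lift $\log u$ to an element $y\in\widehat\ft$. Conjugation by $h$, followed by $\exp(-\ad y)$, is an automorphism of $\widehat\fe$ which fixes $z$ and covers the conjugation by $s(\bar h)$. Hence $c$ is invariant under $\bar h$.

Thus $c$ is invariant under $\GL_g(\Z)$ and, by Zariski density, under $\operatorname{SL}(A)$. But $\Lambda^2(S^2A)$ is the non-trivial irreducible representation of $\operatorname{SL}(A)$ with partition $(3,1)$. So $c=0$.

Finally, the adjoint action of $\widehat\fe$ on $\widehat\ft$ factors through $\operatorname{Lie}\mathcal G$. By Lemma \ref{lem:equiv}, the section therefore acts on $\prod_k\ft(k)$ in the standard way.
\end{proof}

The action of $\I^L$ on $\widehat\fl$ differentiates to a morphism
\[
\rho:\widehat\fe\longrightarrow\Der(\widehat\fl),
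\]
so that $f$ acts by $\exp\rho(\log f)$. The map $\rho$ factors through $\operatorname{Lie}\mathcal G$, and so $\rho(z)=0$. Its restriction to $\widehat\ft$ is $\mathcal G$-equivariant, and its restriction to $\fn$ is the inclusion in $\fd(0)$. Thus $\rho$ preserves weights. For $x\in\ft(k)$, the difference $\rho(x)-\tau(x)$ consists of terms of length greater than $k$. At fixed weight, the degree increases with the length. Hence
\begin{equation}\label{eq:lead}
\rho(x)=\tau(x)+(\text{terms of degree}>m)\qquad\text{for }x\in\fe_m .
\end{equation}

By subsection \ref{sub:malcev}, elements of $\widehat\fe$ can be approximated by mapping classes.

\begin{lemma}\label{lem:approx}
Let $x\in\widehat\fe$ and $k\geq1$. There are $f\in\I^L$ and an integer $n\geq1$ such that $\log f\equiv nx$ modulo $\widehat\ft(\geq k)$. If $x\in\widehat\ft$, then $f\in\I$.\qed
\end{lemma}

\subsection{The alternative Johnson filtration in the model}
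Let $F^m\subset\widehat\fl$ be the ideal of series all of whose terms have degree at least $m$.

\begin{lemma}\label{lem:K}
We have $K_m=\{x\in\pi\mid\log x\in F^m\}$ for all $m\geq1$. The logarithm induces a degree-preserving isomorphism of Lie algebras
\[
\psi:\ L=\bigoplus_m(K_m/K_{m+1})\otimes\Q\ \longrightarrow\ \bigoplus_mF^m/F^{m+1}=L,
\]
and $\psi(\Omega)=\Omega$.
\end{lemma}

\begin{proof}
The ideal $F^2$ is the kernel of $\widehat\fl\to B$. So $\log K_2\subseteq F^2$, and $\log K_m\subseteq F^m$ by induction. The resulting morphism satisfies $\psi(b_i)=b_i$ and $\psi(a_i)\in a_i+[B,B]$, so it is an isomorphism. As $K_m/K_{m+1}$ is torsion-free, it injects in $F^m/F^{m+1}$. This proves the first assertion.

Let $\zeta\in\pi$ be the boundary loop, oriented so that its class in $K_3/K_4$ is $\Omega$. The element $\log\zeta$ is fixed by $\M$, hence by $\mathcal G$, and so it has weight $0$. It is the sum of $\Omega$ and of terms of length at least $3$. Having weight $0$, these terms have degree greater than $3$. Therefore $\psi(\Omega)=\Omega$.
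\end{proof}

Conjugation by $\psi$ is a degree-preserving automorphism of $\fd$. It preserves $\fd_1$, the subalgebra generated by $\fd_1$, and the kernel of the bracket on $\Lambda^2\fd_1$. So the statements of Theorems A and B are unchanged if we conjugate every $\ta_m$ by $\psi$. We do so from now on.

\begin{proposition}\label{prop:filt}
Let $m\geq1$ and $f\in\I^L$. Then $f\in\Ja_m$ if and only if all terms of $\rho(\log f)$ have degree at least $m$. In this case $\ta_m(f)$ is the part of degree $m$ of $\rho(\log f)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:K}, $f$ lies in $\Ja_m$ if and only if $(f-1)\log x\in F^{m+i}$ for all $x\in K_i$ and $i=1,2$. The iterated brackets of the logarithms of the parallels and meridians span each quotient $F^j/F^{j+1}$. So this condition is equivalent to $(f-1)F^j\subseteq F^{j+m}$ for all $j$. Since $m\geq1$, the latter holds for $f-1$ if and only if it holds for $\rho(\log f)$. When it does, these two operators induce the same maps $F^j/F^{j+1}\to F^{j+m}/F^{j+m+1}$.
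\end{proof}

\section{The images of the alternative Johnson homomorphisms}\label{sec:image}

We keep the assumption $g\geq3$. The four summands of
\[
\ft(1)=\Lambda^3B\ \oplus\ (A\otimes\Lambda^2B)\ \oplus\ (\Lambda^2A\otimes B)\ \oplus\ \Lambda^3A
\]
have degrees $0,1,2,3$. So $\fe$ is graded by the non-negative integers. Since $\ft(k+1)=[\ft(1),\ft(k)]$,
\begin{equation}\label{eq:monotone}
\text{the least degree occurring in $\ft(k)$ is a non-decreasing function of $k$.}
\end{equation}
By Theorem \ref{thm:two} and \eqref{eq:bound}, the space $\ft(2)$ has no element of degree $0$; notice that $\theta$ has degree $3$. Hence $\fe_0$ is the abelian Lie algebra $\fb=\Lambda^3B$.

\begin{definition}
We denote by $\fp=\bigoplus_{m\geq1}\fe_m$ the positive part of $\fe$, and by $\widehat\fp$ the kernel of the projection $\widehat\fe\to\fb$.
\end{definition}

\begin{lemma}\label{lem:gen}
The Lie algebra $\fp$ is generated by $\fp_1$, and $\tau(\fp_1)=\fd_1$.
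\end{lemma}

\begin{proof}
Let $\mathfrak q$ be the subalgebra generated by $\fp_1$. Since $[\fb,\fp_1]\subseteq\fp_1$, the sum $\fb\oplus\mathfrak q$ is a subalgebra of $\fe$. It contains $\fn$ and the parts of weights $-3$ and $-1$ of $\ft(1)=[1^3]\oplus[1]$. An irreducible representation $[\mu]$ is generated, as an $\fn$-module, by its part of lowest weight $-|\mu|$. So $\fb\oplus\mathfrak q$ contains $\ft(1)$, and it equals $\fe$. Thus $\mathfrak q=\fp$.

By \eqref{eq:bound}, the space $\fd_1$ involves only the lengths $0$, $1$ and $2$. Its part of length $0$ is $\fn$, and $\tau$ is surjective in lengths $1$ and $2$. This gives the second assertion.
\end{proof}

Theorem A follows from Lemma \ref{lem:gen} and the next result.

\begin{theorem}\label{thm:image}
For $g\geq3$ and $m\geq1$ we have $\ta_m(\Ja_m)\otimes\Q=\tau(\fp_m)$. Hence the rational cokernel of $\ta_m$ is the direct sum, over $k\geq1$, of the parts of weight $2m-3k$ of the rational cokernel of $\tau_k$.
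\end{theorem}

\begin{proof}
Let $x\in\fp_m$. By Lemma \ref{lem:approx} there is an $f\in\I^L$ with $\log f\equiv nx$ modulo $\widehat\ft(\geq m+2)$. By \eqref{eq:bound} and \eqref{eq:lead}, the derivation $\rho(\log f)$ equals $n\tau(x)$ modulo terms of degree greater than $m$. Proposition \ref{prop:filt} gives $f\in\Ja_m$ and $\ta_m(f)=n\tau(x)$.

Conversely, let $f\in\Ja_m$. Fix $k\geq0$, put $w=2m-3k$, and let $d$ be the component of length $k$ of $\ta_m(f)$. Let $x\in\widehat\fe$ be the component of weight $w$ of $\log f$. Then $\rho(x)$ is the component of weight $w$ of $\rho(\log f)$. By Proposition \ref{prop:filt},
\[
\rho(x)=d+(\text{terms of length}>k).
\]
If $k=0$, then $d\in\fn$. If $k\geq1$, then $\rho(x)$ has no term of length $0$, so $x\in\widehat\ft$. Choose $h\in\I$ with $\log h\equiv nx$ modulo $\widehat\ft(\geq k+1)$. Then $h\in J_k$ and $\tau_k(h)=nd$. By Theorem \ref{thm:Hain}(i), we get $d\in\tau(\ft(k))$. In both cases $d\in\tau(\fp_m)$, because $\tau$ preserves degrees.
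\end{proof}

\begin{example}\label{ex:coker}
Let $g\geq15$. The rational cokernels of $\tau_3$ and $\tau_4$ are $[3]$ and $[21^2]\oplus[2]$, and every constituent $[\mu]$ of the cokernel of $\tau_5$ has $|\mu|\leq5$; see the tables in \cite{NW}. So $\ta_1$ and $\ta_2$ are rationally surjective, and the rational cokernels of $\ta_3$ and $\ta_4$ are
\[
S^3B\qquad\text{and}\qquad (A\otimes S^2B)\oplus\mathbb S_{(2,1,1)}B,
\]
where $\mathbb S$ denotes a Schur functor. In the same way, \cite[Theorem 2]{NW} gives the stable cokernel of every $\ta_m$.
\end{example}

\begin{remark}
It is stated in \cite{Vera}, following \cite{Lev01}, that $\Ia$ is generated by the Dehn twists along curves whose homology class lies in $A$. We do not use this statement, and it cannot hold as written. A non-vanishing vector field on $\Sigma$ defines the Chillingworth crossed homomorphism $\M\to H$, whose value on a twist $t_\gamma$ is a multiple of $[\gamma]$. Its projection to $B$ is a homomorphism on $\I^L$ which kills all the twists in question (compare \cite{Sak}). On $\I$ the Chillingworth map is a non-zero multiple of the contraction of $\tau_1$ \cite{Joh80}. So its projection does not kill an element $f\in\I$ with $\tau_1(f)=a_1\wedge b_1\wedge b_2$, although such an $f$ belongs to $\Ia$.
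\end{remark}

\section{The Malcev Lie algebra of the alternative Torelli group}\label{sec:malcev}

In this section $g\geq6$.

\subsection{Degrees one and two}

\begin{lemma}\label{lem:low}
The map $\tau:\fp_1\to\fd_1$ is an isomorphism. If $g\geq9$, then $\tau$ is injective on $\fp_2$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:two}, the map $\tau$ identifies $\ft(2)_1$ with $D_2(B)$, the irreducible $\GL(B)$-module with partition $(2,2)$. We claim that
\begin{equation}\label{eq:vanish}
[\fb,\ft(2)_1]=0\qquad\text{and}\qquad[\ft(2)_1,\ft(2)_1]=0 .
\end{equation}
Consider the elements
\[
u=[b_1\wedge b_2\wedge b_3,\ a_3\wedge b_1\wedge b_2],\qquad
v=[b_4\wedge b_5\wedge b_6,\ a_6\wedge b_4\wedge b_5]
\]
of $\ft(2)_1$. Up to sign, $\tau(u)$ is the tree obtained by joining two copies of $[b_1,b_2]$ at their roots, and $\tau(v)$ is the same tree for $[b_4,b_5]$. Order the basis of $B$ so that it starts with $b_1,b_2$ and ends with $b_6,b_4,b_5$. Then $u$ is a highest weight vector for $\GL(B)$, while $v$ and $b_4\wedge b_5\wedge b_6$ are lowest weight vectors. By \eqref{eq:commute} and the Jacobi identity, $u$ commutes with both of them. A tensor product of two irreducible $\GL(B)$-modules is generated by the product of a highest and a lowest weight vector. This proves \eqref{eq:vanish}.

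Since $\ft(2)_0=0$, we have $\ft(3)_0=0$ and $\ft(3)_1=[\fb,\ft(2)_1]=0$. By \eqref{eq:monotone},
\[
\fp_1=\fn\oplus\ft(1)_1\oplus\ft(2)_1 .
\]
The map $\tau$ is injective on this space, and it is onto $\fd_1$ by Lemma \ref{lem:gen}.

Next, $\fp_2=[\fp_1,\fp_1]$ involves only lengths at most $3$, by \eqref{eq:vanish}. If $g\geq9$, Theorems \ref{thm:two} and \ref{thm:NW} show that the kernel of $\tau$ in these lengths is $\Q\theta$. This line has degree $3$, so it does not meet $\fp_2$.
\end{proof}

By Lemmas \ref{lem:gen} and \ref{lem:low}, each $\fp_m$ is finite dimensional. Each $\ft(k)$ is finite dimensional too. So the completions of $\fp$ by length and by degree coincide:
\[
\widehat\fp=\prod_{m\geq1}\fp_m .
\]
By Lemma \ref{lem:gen}, the $m$-th term of its lower central series is $\widehat\fp_{\geq m}=\prod_{j\geq m}\fp_j$.

\subsection{Identification of the Malcev Lie algebra}

\begin{theorem}\label{thm:malcev}
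For $g\geq6$, the inclusion $\Ia\subset\I^L$ identifies the Malcev Lie algebra of $\Ia$ with $\widehat\fp$. In particular,
\[
\Gamma^{\Q}_m\Ia=\{f\in\Ia\mid\log f\in\widehat\fp_{\geq m}\}
\qquad\text{and}\qquad
(\Gamma_m\Ia/\Gamma_{m+1}\Ia)\otimes\Q\cong\fp_m .
\]
\end{theorem}

\begin{proof}
The map $\tau$ is injective on $\fb=\fe_0$. So \eqref{eq:lead} and Proposition \ref{prop:filt} give
\[
\Ia=\{f\in\I^L\mid\log f\in\widehat\fp\}.
\]
Let $k\geq2$. Then $\Gamma^{\Q}_k\I\subseteq\K\subseteq\Ia$ and $\widehat\ft(\geq k)\subseteq\widehat\fp$. The Malcev Lie algebra of the subgroup $\Ia/\Gamma^{\Q}_k\I$ of $\I^L/\Gamma^{\Q}_k\I$ is spanned by the logarithms of its elements. By Lemma \ref{lem:approx} it equals $\widehat\fp/\widehat\ft(\geq k)$.

It remains to show that the filtrations $(\Gamma^{\Q}_k\I)_{k\geq2}$ and $(\Gamma^{\Q}_m\Ia)_{m\geq1}$ of $\Ia$ are cofinal. Since $\Ia/\Gamma^{\Q}_k\I$ is torsion-free nilpotent, $\Gamma^{\Q}_k\I$ contains some $\Gamma^{\Q}_m\Ia$.

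Conversely, fix $m$. Each group $\Gamma^{\Q}_j\K/\Gamma^{\Q}_{j+1}\K$ embeds $\I$-equivariantly in a quotient of $H_1(\K;\Q)^{\otimes j}$. By Theorem \ref{thm:DHP}, the group $\I$ acts unipotently on it. Moreover $\I/\K$ is free abelian. It follows that $\I/\Gamma^{\Q}_m\K$ is nilpotent and torsion-free. Hence, for some $k$,
\[
\Gamma^{\Q}_k\I\subseteq\Gamma^{\Q}_m\K\subseteq\Gamma^{\Q}_m\Ia.\qedhere
\]
\end{proof}

\subsection{The quadratic presentation}
For a positively graded Lie algebra, the second homology group is the space of relations of a minimal presentation. So we have to bound the degrees occurring in $H_2(\fp)$. We start with $\fe$.

\begin{lemma}\label{lem:H2e}
We have $H_2(\fe)_m=0$ for $m\geq3$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:Hain}(ii), $H_2(\ft)$ is the kernel $R$ of the bracket $\Lambda^2\ft(1)\to\ft(2)$. The Hochschild--Serre spectral sequence of the ideal $\ft\subset\fe$ respects lengths and weights. It shows that every degree occurring in $H_2(\fe)$ occurs in one of the spaces
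\[
\Lambda^2\fn,\qquad H_1(\fn;\ft(1)),\qquad H_0(\fn;R),
\]
which have lengths $0$, $1$ and $2$ respectively. The first one has degree $2$.

The Lie algebra $\fn$ is the nilradical of the parabolic subalgebra of $\mathfrak{sp}(H)$ which stabilizes $A$. By Kostant's theorem \cite{Kos}, for a partition $\mu=(\mu_1,\dots,\mu_g)$,
\[
H_0(\fn;[\mu])\text{ has weight }-|\mu|,\qquad H_1(\fn;[\mu])\text{ has weight }-|\mu|+2\mu_g+2 .
\]
We have $\ft(1)=[1^3]\oplus[1]$ and $g>3$. So $H_1(\fn;\ft(1))$ has weights $-1$ and $1$, that is, degrees $1$ and $2$.

A summand $[\mu]$ of $R$ contributes to $H_0(\fn;R)$ in degree $3-|\mu|/2$. It therefore suffices to show that $R$ has no trivial summand. The representations $[1^3]$ and $[1]$ are self-dual and not isomorphic, so the space of invariants of $\Lambda^2\ft(1)$ has dimension at most $2$. It maps onto the space of invariants of $\ft(2)$, which has dimension $2$ by Theorem \ref{thm:two}. Hence $R$ has no non-zero invariant.
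\end{proof}

\begin{theorem}\label{thm:quadratic}
For $g\geq6$, the Lie algebra $\fp$ has a presentation with generators in degree $1$ and relations in degree $2$.
\end{theorem}

\begin{proof}
Consider the spectral sequence
\[
E^2_{i,j}=H_i\big(\fb;H_j(\fp)\big)\ \Longrightarrow\ H_{i+j}(\fe)
\]
of the ideal $\fp\subset\fe$. Since $\fb$ has degree $0$, its part of degree $m$ is $H_i(\fb;H_j(\fp)_m)$. Let $m\geq3$. By Lemma \ref{lem:gen}, the rows $j=0$ and $j=1$ vanish in this degree. Thus
\[
H_0\big(\fb;H_2(\fp)_m\big)\cong H_2(\fe)_m=0
\]
by Lemma \ref{lem:H2e}. In other words, $H_2(\fp)_m=\fb\cdot H_2(\fp)_m$. This space is graded by non-negative lengths, and $\fb$ raises the length by one. So it has no non-zero component of least length, and $H_2(\fp)_m=0$.
\end{proof}

\para{Proof of Theorem B}
By Theorem \ref{thm:malcev} we have $H_1(\Ia;\Q)=\fp_1$. By \eqref{eq:lead} and Proposition \ref{prop:filt}, the map induced by $\ta_1$ on this space is $\tau$. So (i) follows from Lemma \ref{lem:low}. Part (ii) is given by Theorems \ref{thm:malcev} and \ref{thm:quadratic}. If $g\geq9$, Lemma \ref{lem:low} identifies the kernel of $\Lambda^2\fp_1\to\fp_2$ with that of $\Lambda^2\fd_1\to\fd_2$. This proves (iii).\qed

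\begin{remark}
The class $\theta$ is essential in the last step of Lemma \ref{lem:H2e}. The quotient $\fp/\Q\theta$, which corresponds to the image of $\Ia$ in the relative completion $\mathcal G$, needs exactly one cubic relation.
\end{remark}

\section{The lower central series and the LMO functor}\label{sec:lcs}

\subsection{The alternative degree of looped diagrams}\label{sub:LMO}
We follow the conventions of \cite{CHM,Vera}, with right-handed parenthesizations. For $f\in\mathcal L$, the value $\Zt(f)$ is a series of Jacobi diagrams with legs colored by $1^\pm,\dots,g^\pm$. The color $i^-$ corresponds to $a_i$ and $i^+$ to $b_i$. The map $f\mapsto\Zt(f)$ is multiplicative for the composition which glues the $+$ legs of the first factor to the $-$ legs of the second.

If a diagram has $k$ trivalent vertices, $n_-$ legs of type $-$ and $n_+$ legs of type $+$, we define its \emph{alternative degree} to be
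\[
(3k+n_--n_+)/2 .
\]
This number is additive under disjoint union and under composition. For a connected diagram with first Betti number $l$, it equals $2n_-+n_++3(l-1)$. So it extends the degree of trees.

The part of $\Zt(f)$ without legs is the LMO invariant of the homology sphere associated with $f$. In particular the coefficient of the theta graph, which has degree $3$, is a fixed non-zero multiple of $\lambda(f)$.

\begin{lemma}\label{lem:LMO}
Let $I$ be the augmentation ideal of $\Q[\Ia]$. The linear extension of $\Zt$ maps $I^m$ to series all of whose terms have degree at least $m$. In particular, the linear extension of $\lambda$ vanishes on $I^4$.
\end{lemma}

\begin{proof}
Let $f\in\Ia$. Then $\Zt(f)=\operatorname{Id}_g\sqcup\exp_\sqcup(D)$, where $D$ is a series of connected diagrams whose struts have two $-$ legs; see \cite[Lemma 4.12]{CHM} and \cite[subsection 6.1]{Vera}. The only diagrams of degree at most $0$ that could occur in $D$ are the trees with exactly three legs, all of type $+$. By \cite[Theorem 5.4]{Vera1}, their sum is $-\tau^L_1(f)$, which is zero. So all terms of $\Zt(f)-\operatorname{Id}_g$ have degree at least $1$. The lemma follows from the additivity of the degree.
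\end{proof}

If $f\in\Ia$ and $h\in\Gamma^{\Q}_3\Ia$, then $(f-1)(h-1)\in I^4$. Hence
\begin{equation}\label{eq:add}
\lambda(fh)=\lambda(f)+\lambda(h).
\end{equation}
Moreover $\lambda$ vanishes on $\Gamma^{\Q}_4\Ia$. For $g\geq6$ it therefore induces a linear form $\bar\lambda$ on $\fp_3$.

\subsection{Proof of Theorem C}
Let $m\geq2$ and $g\geq3m+3$. By Theorem \ref{thm:NW}, the map $\tau$ is injective on $\ft(k)$ for $3\leq k\leq m+1$. By \eqref{eq:bound}, all degrees occurring in $\ft(m+1)$ are then at least $m$. By \eqref{eq:monotone}, the same holds for $\ft(k)$ with $k\geq m+1$. Together with Theorem \ref{thm:two}, this gives
\begin{equation}\label{eq:kernel}
\ker(\tau)\cap\fp_j=\begin{cases}0&\text{if } j\neq3,\\ \Q\theta&\text{if } j=3,\end{cases}\qquad\text{for }j<m .
\end{equation}

If $f\in\Gamma^{\Q}_m\Ia$, then $\log f\in\widehat\fp_{\geq m}$ by Theorem \ref{thm:malcev}. So $f\in\Ja_m$ by \eqref{eq:lead} and Proposition \ref{prop:filt}. If $m\geq4$, we also have $\lambda(f)=0$.

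Conversely, let $f\in\Ja_m$, so that $\rho(\log f)$ has no term of degree less than $m$. If the lowest-degree term of $\log f$ has degree less than $m$, then it lies in $\ker\tau$ by \eqref{eq:lead}. For $m\leq3$ this is excluded by \eqref{eq:kernel}, and so $f\in\Gamma^{\Q}_m\Ia$.

Suppose now that $m\geq4$. The element $z$ has weight $0$, it is killed by $\rho$, and its leading term has length $2$. After rescaling it, we have $z\equiv\theta$ modulo $\widehat\fp_{\geq4}$. By \eqref{eq:kernel} there is a number $c(f)\in\Q$ with $\log f-c(f)z\in\widehat\fp_{\geq4}$. This element has the same image under $\rho$ as $\log f$. Applying \eqref{eq:kernel} to its lowest-degree term gives
\[
\log f-c(f)z\in\widehat\fp_{\geq m}.
\]
Thus $f\in\Gamma^{\Q}_m\Ia$ if and only if $c(f)=0$. Moreover $\lambda(f)=c(f)\bar\lambda(\theta)$.

It remains to see that $\bar\lambda(\theta)\neq0$. We use an argument of Hain \cite{Hain}. By Lemma \ref{lem:approx}, there is an $h\in\I$ with $\log h\equiv nz$ modulo $\widehat\ft(\geq m+1)$. Since $\rho(z)=0$, we have $h\in J_{m+1}\subseteq\Ja_m$. The class of $h$ in $\ft(2)$ is $n\theta$, so $\lambda(h)\neq0$ by Theorem \ref{thm:two}. As $\lambda(h)=c(h)\bar\lambda(\theta)$, we get $\bar\lambda(\theta)\neq0$.

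Finally, $\Gamma^{\Q}_m\Ia/\Gamma_m\Ia$ is the torsion subgroup of a finitely generated nilpotent group, so it is finite.\qed

\subsection{Proof of Theorem D}
Set $h=f^{-1}f'$. Condition (i) implies (ii), because the theta graph has degree $3<m$.

Assume (ii). The tree reduction of $\Zt$ is multiplicative, so that of $\Zt(h)$ equals the identity in degrees less than $m$. By \cite[Theorem E]{Vera}, if $h\in\Ja_j$, then $\ta_j(h)$ is given up to sign by the connected trees of degree $j$ in $\Zt(h)$. By induction on $j$ we obtain $h\in\Ja_m$. This is (iii).

Assume (iii). Add handles on the left of $\Sigma$ and of $V$, and extend $f$ and $f'$ by the identity. This preserves the Casson invariants. It also preserves the condition $h\in\Ja_m$, which can be checked on meridians and parallels. Its effect on $\Zt$ is the tensor product with an identity morphism. So we may suppose that $g\geq3m+3$.

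By Theorem C we have $h\in\Ja_3=\Gamma^{\Q}_3\Ia$. Then \eqref{eq:add} gives $\lambda(h)=\lambda(f')-\lambda(f)=0$. By Theorem C again, $h\in\Gamma^{\Q}_m\Ia$. Hence $f'-f=f(h-1)\in I^m$, and (i) follows from Lemma \ref{lem:LMO}.\qed

\section{Two questions on the alternative Johnson filtration}\label{sec:questions}

The two propositions of this section make up Theorem E.

\begin{proposition}
If $g\geq3$ and $m\geq1$, then $\Ja_{2m-1}\not\subseteq J_m$, $J_m\not\subseteq\Ja_m$ and $\Ja_m\not\subseteq J^L_{m+2}$.
\end{proposition}

\begin{proof}
For $k\geq1$, set
\[
x_k=\big(\ad(a_3\wedge b_1\wedge b_3)\big)^{k-1}(b_2\wedge b_1\wedge b_3)\in\ft(k).
\]
Up to sign, $\tau(x_k)$ is the tree formed by a path from $b_2$ to $b_3$ with $k$ legs colored by $b_1$. It is non-zero, since it maps $a_2$ to $\pm(\ad b_1)^k(b_3)$. Its degree is $k-1$. Exchanging the letters $a$ and $b$ gives an element $y_k\in\ft(k)$ of degree $2k+1$ with $\tau(y_k)\neq0$.

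Apply Lemma \ref{lem:approx} to $x_k$ and to $y_k$, modulo $\widehat\ft(\geq2k+3)$. We obtain $f_k,h_k\in J_k$ such that $\tau_k(f_k)$ and $\tau_k(h_k)$ are non-zero multiples of $\tau(x_k)$ and $\tau(y_k)$. By \eqref{eq:bound}, \eqref{eq:lead} and Proposition \ref{prop:filt},
\[
h_k\in\Ja_{2k+1},\qquad f_k\notin\Ja_k,\qquad f_{k+1}\in\Ja_k .
\]
For $m\geq2$, the element $h_{m-1}$ lies in $\Ja_{2m-1}\setminus J_m$. For $m=1$, a Dehn twist along a meridian lies in $\Ja_1\setminus J_1$. The element $f_m$ lies in $J_m\setminus\Ja_m$.

Finally, on $J_{m+1}$ the Johnson--Levine homomorphism $\tau^L_{m+1}$ is obtained from $\tau_{m+1}$ by projecting $H$ to $B$, and it vanishes on $J^L_{m+2}$ \cite{Lev06}. Since $\tau(x_{m+1})$ is colored by $B$, we have $f_{m+1}\in\Ja_m\setminus J^L_{m+2}$.
\end{proof}

\begin{proposition}
If $g=2$, then $H_1(\Ia;\Q)$ is infinite dimensional.
\end{proposition}

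\begin{proof}
Here $\Lambda^3B=0$, so $\Ia=\I^L$. Capping off the boundary maps this group onto an extension $E$ of $N=\I^L/\I\cong\Z^3$ by the Torelli group $T$ of the closed surface. Consider the exact sequence
\[
H_2(N;\Q)\longrightarrow H_1(T;\Q)_N\longrightarrow H_1(E;\Q).
\]
Its first term is finite dimensional, so it suffices to show that the middle term is not.

By Mess's theorem \cite{Mess}, $H_1(T;\Q)$ is the permutation module on the unordered splittings $U\oplus U^\perp$ of $H_1(\Sigma;\Z)$ into two unimodular planes. The unordered pair of absolute values of the determinants of the projections of $U$ and of $U^\perp$ to $H_1(V;\Z)$ is invariant under $N$. For $U=\langle b_1,\ a_1+nb_2\rangle$, the first of these numbers is $|n|$. So $N$ has infinitely many orbits on the set of splittings.
\end{proof}

\end{document}
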